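\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathbb{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\title{Thresholds for minors in small-set expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a constant factor, how large a small-set expander has to be in order to contain prescribed minors. The hosts are $n$-vertex graphs in which each set $X$ of at most $\alpha n/t$ vertices has at least $t|X|$ neighbours, where $\alpha$ is fixed and $t$ lies anywhere between a large constant and $\alpha n$. There are two main results.
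\begin{itemize}
\item For all $k\le m\le\binom k2$, we find the order of magnitude of the number of vertices which forces such an expander to contain every graph with $k$ vertices and $m$ edges as a minor. The case $m=k$ is the minor-universality theorem of Krivelevich and Nenadov, and the case $m=\binom k2$ is the optimal form of their theorem on complete minors.
\item For an individual graph $H$, the threshold is given by a vertex-weighting problem, provided $H$ has at most $cn/\log n$ vertices (and somewhat more when $t$ grows). In this range random graphs are the worst hosts for every $H$, up to a constant factor. Beyond it they need not be.
\end{itemize}
\end{abstract}

\section{Introduction}

A graph $H$ is a \emph{minor} of a graph $G$ if the vertices of $H$ can be represented by disjoint connected subsets of $V(G)$, called \emph{branch sets}, so that adjacent vertices are represented by sets joined by an edge. This paper concerns the minors which are forced by vertex expansion, in the following sense used by Krivelevich and Sudakov \cite{KS}. We write $N(X)$ for the set of vertices outside $X$ that have a neighbour in $X$.

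\begin{definition}
Let $0<\alpha<1$ and $t\ge1$. An $n$-vertex graph is an \emph{$(\alpha,t)$-expander} if $|N(X)|\ge t|X|$ whenever $|X|\le\alpha n/t$.
\end{definition}

We regard $\alpha$ as fixed. We always assume $t\le\alpha n$, since otherwise the definition imposes nothing. The standard examples are random and pseudorandom graphs, but the definition requires neither regularity nor an upper bound on the degrees.

\paragraph{Complete minors and minor-universality.}
Building on \cite{KS}, Krivelevich and Nenadov proved the following.

\begin{theorem}[\cite{KN}]\label{thm:KN}
For every $\alpha$ there is $c>0$ such that, for large $t$, every $n$-vertex $(\alpha,t)$-expander contains as a minor
\begin{enumerate}[(i)]
\item a complete graph of order $c\sqrt{nt/\log n}$, if $t\le\sqrt n$;
\item every graph with at most $cn\log t/\log n$ vertices and edges.
\end{enumerate}
\end{theorem}

They showed that (ii) is optimal, and asked whether $\log n$ can be replaced by $\log t$ in (i). For graphs of maximum degree $d$ and edge expansion $\Omega(d)$, the analogous bound $\Omega(\sqrt{nd/\log d})$ was recently obtained by Li, Xu and Zhou \cite{LXZ}, extending \cite{KN21}; see also Wang and Yang \cite{WY}. Vertex expanders need not satisfy this hypothesis. The optimal separator theorem for minor-free graphs, due to Conroy, Le and Spalding-Jamieson \cite{CLS} and independently to Lin \cite{Lin}, gives complete minors of order $\Omega(\sqrt n)$ in vertex expanders, with no gain from $t$.

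The two parts of Theorem \ref{thm:KN} treat the densest and the sparsest minors. Our first result gives the correct order of magnitude for every density and every large $t$. For $k\le m\le\binom k2$ put
\[
y=\frac{mt}{k^2\log t},\qquad
M(k,m,t)=k\sqrt{\log\frac{2m}{k}}+
\begin{cases}
\dfrac{k^2}{t}\log(2y)&\text{if }y\ge1,\\[3mm]
\dfrac{m}{\log t}\log\dfrac2y&\text{if }y<1.
\end{cases}
\]

\begin{theorem}\label{thm:universal}
For every $0<\alpha<1$ there are $C$ and $t_0$ such that the following holds whenever $t_0\le t\le\alpha n$ and $k\le m\le\binom k2$.
\begin{enumerate}[(i)]
\item If $n\ge C\,M(k,m,t)$, then every $n$-vertex $(\alpha,t)$-expander contains every graph with $k$ vertices and $m$ edges as a minor.
\item If $n\le M(k,m,t)/C$, then some $(\alpha,t)$-expander with between $n$ and $100n$ vertices does not contain all these graphs as minors.
\end{enumerate}
\end{theorem}

Taking $m=k$ recovers Theorem \ref{thm:KN}(ii). Taking $m=\binom k2$ gives complete minors of order $\Omega(\sqrt{nt/\log t})$, which answers the question above. The behaviour between these extremes does not follow from either of them. For example, if $t\le\sqrt n$, then the number of edges that can be prescribed on $\sqrt{nt}$ vertices is $\Theta(n\log t)$. This exceeds the bound of Theorem \ref{thm:KN}(ii) by a factor of $\log n$, and it requires a typical vertex of a branch set to serve about $\log t$ prescribed edges.

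\paragraph{General minors.}
A particular graph can be much easier to embed than the worst graph with the same numbers of vertices and edges. To measure this, let $n_t(H)$ be the infimum of all $z>0$ for which there are positive reals $(x_v)_{v\in V(H)}$ with
\begin{equation}\label{eq:param}
\sum_{v\in V(H)}x_v\le\sqrt{zt}\qquad\text{and}\qquad\prod_{uv\in E(H)}\bigl(1-e^{-x_ux_v}\bigr)\ge t^{-z}.
\end{equation}
This is a first-moment condition. A random graph with $z$ vertices and average degree $t$ offers $t^{O(z)}$ choices of branch sets. The product is roughly the probability that given sets of sizes $x_v\sqrt{z/t}$ have all the required adjacencies. The definition is in the spirit of the parameter $\gamma(H)$ of Myers and Thomason \cite{MT}.

\begin{theorem}\label{thm:general}
For every $0<\alpha<1$ there are $C$ and $t_0$ such that the following holds for $t_0\le t\le\alpha n$ and every graph $H$.
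\begin{enumerate}[(i)]
\item If $n\ge C\,n_t(H)$ and $v(H)\le\dfrac{n\log t}{C\log n\,\log\log t}$, then $H$ is a minor of every $n$-vertex $(\alpha,t)$-expander.
\item If $n\le n_t(H)/C$ and $v(H)\le\dfrac{n\log t}{\log n}$, then some $(\alpha,t)$-expander with between $n$ and $2n$ vertices has no $H$-minor.
\end{enumerate}
\end{theorem}

For instance, spreading half of the total weight evenly over each side shows that $n_t(K_{a,b})=O(ab\log t/t)$. Thus $K_{a,b}$ is a minor whenever $ab\le cnt/\log t$ and $a+b\le cn/\log n$.

The expander in (ii) is a pruned binomial random graph. Random graphs are not always extremal, so some restriction on $v(H)$ is needed in (i). Indeed, for $t$ linear in $n$, Theorem \ref{thm:universal}(ii) with $m=k\sqrt{\log n}$ shows that the conclusion fails for some graphs with $O(n/\sqrt{\log\log n})$ vertices. The cause is the first term of $M(k,m,t)$, which is familiar from the extremal function for sparse minors \cite{NRTW,RW}. We do not know whether the factor $\log\log t$ in (i) can be removed when, say, $t\le n^{0.9}$.

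\paragraph{Structure.}
Section \ref{sec:prop} develops the properties of expanders that we use. Its main new tool is Lemma \ref{lem:cover}, which extends the hitting walks of \cite{CLS,Lin} so that each vertex of a connected set is adjacent to many new targets. Section \ref{sec:minors} proves part (i) of both theorems, and Section \ref{sec:upper} proves part (ii). Logarithms are natural unless a base is shown, and $\log^+=\max\{\log,0\}$. Implicit constants depend only on $\alpha$, and $t$ (hence also $n$) is sufficiently large in terms of them. Two sets are \emph{adjacent} if an edge joins them. Shannon entropy is denoted by $\Ent$.

\section{Properties of small-set expanders}\label{sec:prop}

In Sections \ref{sec:prop} and \ref{sec:minors}, $G$ is an $n$-vertex $(\alpha,t)$-expander and
\[
s=\Bigl\lfloor\frac{\alpha n}{t}\Bigr\rfloor,\qquad \ell=\Bigl\lfloor\frac{\log n}{\log t}\Bigr\rfloor,\qquad
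\eps=\frac{\alpha^2}{1000},\qquad\delta=\frac{\alpha\eps}{200},\qquad K=\frac2\eps.
\]
Note that $\alpha n/2\le ts\le\alpha n$ and $n\le t^{2\ell}$. A \emph{piece} is a connected set of exactly $\ell$ vertices.

\subsection{Pre-processing}

The first two lemmas are variants of \cite[Lemmas 2.3 and 2.4]{KN}. Call a set $Z$ \emph{$(F,\kappa)$-thin} if $|Z|\le2s$ and $|N(Z)\cap F|\le\kappa|Z|$. A thin set stays thin when $F$ shrinks.

\begin{lemma}\label{lem:thin}
Suppose that every $s$-set in a graph has more than $(2\kappa+1)s$ neighbours in $F$. Then every $(F,\kappa)$-thin set has fewer than $s$ vertices. If $Z$ is a maximal such set, then every set $S$ disjoint from $Z$ with $|S|\le s$ has at least $\kappa|S|$ neighbours in $F\setminus Z$.
\end{lemma}
\begin{proof}
A set of size between $s$ and $2s$ has more than $2\kappa s$ neighbours in $F$, so it is not thin. If $S$ violated the second assertion, then $Z\cup S$ would be thin.
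\end{proof}

\begin{lemma}\label{lem:host}
There are a set $V\subseteq V(G)$ with $|V|\ge\alpha n/5$ and disjoint sets $R,Y\subseteq V$, each of size at most $\eps n$, such that the following holds in $G[V]$.
\begin{enumerate}[(G1)]
\item Every $s$-set has at least $\alpha n/5$ neighbours, including at least $8\delta n$ in each of $R$ and $Y$.
\item Every set $S$ with $|S|\le s$ has at least $2\delta t|S|$ neighbours in $R$.
\item If $|W|\le9\eps n$, then any two subsets of $V\setminus W$ of size at least $s$ are at distance at most $K$ in $G[V\setminus W]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a minimal set $X$ with $|X|\ge\alpha n/8$ and $|N(X)|\le\alpha(n-|X|)/4$; the set $V(G)$ satisfies both conditions. Every $s$-subset of $X$ has at least $\alpha n/4$ neighbours in $X$. Suppose $X=A\cup B\cup S$ is a partition in which $A$ and $B$ are non-adjacent and have size at least $\alpha n/8$. Then $|S|>\alpha^2n/32$, as otherwise $|N(A)|\le|N(X)|+\alpha|B|/4\le\alpha(n-|A|)/4$, contrary to minimality.

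Now delete at most $10\eps n$ vertices from $X$, and take two sets of size at least $s$ in the remaining graph. Their balls of radius one have size at least $\alpha n/8$. From then on, the ball around the first set gains more than $\alpha^2n/32-10\eps n>\eps n$ vertices per step until it meets the ball of radius one around the second. So the two sets are at distance at most $K$.

Put each vertex of $X$ independently into $R$ with probability $\eps/2$ and into $Y$ with probability $\eps/2$. There are $e^{O(n\log t/t)}$ sets of size $s$. By Chernoff's bound we may therefore assume that $|R|,|Y|\le\eps n$ and that every $s$-subset of $X$ has at least $9\delta n$ neighbours in each of $R$ and $Y$. Remove a maximal $(R,2\delta t)$-thin subset of $X$ from $X$, $R$ and $Y$, and let $V$ be what remains of $X$. Lemma \ref{lem:thin} gives (G2) and shows that fewer than $s\le\delta n$ vertices were removed. Hence (G1) and (G3) hold as well.
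\end{proof}

From now on we work in $G[V]$. If $|W|\le8\eps n$ and $Z$ is a maximal $(V\setminus W,\delta t)$-thin set, we call $U=V\setminus(W\cup Z)$ a \emph{core} of $W$. By Lemma \ref{lem:thin} we have $|Z|<s$, so $|U|\ge\alpha n/6$, and
\begin{equation}\label{eq:core}
|N(S)\cap U|\ge\delta t|S|\qquad\text{for all }S\subseteq V\setminus Z\text{ with }|S|\le s.
\end{equation}
In particular, each component of $G[U]$ has more than $s$ vertices, so $U$ is connected by (G3).

\subsection{Connected sets which reach many targets}

A function $f\colon U\to\mathbb R$ is \emph{Lipschitz} if its values at adjacent vertices differ by at most $1$.

\begin{lemma}\label{lem:conc}
Let $U$ be a core, $f\colon U\to\mathbb R$ a Lipschitz function, and $g$ a median of its values. Every random vertex $x\in U$ satisfies
\[
\E|f(x)-g|\le2K+2\,\frac{\log n-\Ent(x)}{\log t}.
\]
\end{lemma}
\begin{proof}
Let $A_j=\{v\in U:f(v)>g+K+j\}$. Then $|A_0|<s$ by (G3), and $|A_{j+1}|\le|A_j|/(\delta t)$ by \eqref{eq:core}. The lower tail is bounded in the same way. Consequently,
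\[
\sum_{v\in U}t^{|f(v)-g|/2}\le nt^{K/2}+2\sum_{j\ge0}s(\delta t)^{-j}t^{(K+j+1)/2}\le nt^K.
\]
By Jensen's inequality, $\frac12\log t\cdot\E|f(x)-g|+\Ent(x)$ is at most the logarithm of the left-hand side.
\end{proof}

The next lemma is a small-set version of the hitting theorem of \cite{CLS,Lin}. The proof is their transport argument in dual form, with Lemma \ref{lem:conc} in place of a variance bound.

\begin{lemma}\label{lem:hit}
Let $U$ be a core and $1\le q\le|U|/2$ an integer. Given at most $q$ disjoint non-empty sets $S_i\subseteq U$ of total size at most $|U|/2$, there is a connected subset of $U$ which meets all of them and has size
\[
O\Bigl(q+\sum_i\log_t^+\frac{n}{q|S_i|}\Bigr).
\]
\end{lemma}
\begin{proof}
By adding further disjoint sets of size $\lfloor|U|/(2q)\rfloor$, we may assume there are exactly $q$ sets. For $I\subseteq[q]$, let $f_I(x)$ be the least size of a connected subset of $U$ which contains $x$ and meets $S_i$ for all $i\in I$. This function is Lipschitz. Let $g_I$ be a median of it.

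Take a uniformly random ordering $i_1,\dots,i_q$ of $[q]$, put $I_j=\{i_1,\dots,i_j\}$, and choose $x_j\in S_{i_j}$ uniformly. With $h=q^{-1}\sum_i\log|S_i|$, we have
\[
\Ent(x_j\mid I_j)=\log j+h,\qquad\Ent(x_j\mid I_{j-1})=\log(q-j+1)+h.
\]
Since $f_{I_j}(x_j)=f_{I_{j-1}}(x_j)$, applying Lemma \ref{lem:conc} conditionally on $I_j$ and on $I_{j-1}$ gives
\[
\E g_{I_j}-\E g_{I_{j-1}}\le4K+\frac2{\log t}\Bigl(\log\frac nj+\log\frac n{q-j+1}-2h\Bigr).
\]
Summing over $j$ and using $q!\ge(q/e)^q$, we get $g_{[q]}\le1+4Kq+4\sum_i\log_t\bigl(en/(q|S_i|)\bigr)$.
\end{proof}

We also need to reach many targets in a single step. The difficulty is that the set of targets reached so far may then reveal the current vertex, which makes Lemma \ref{lem:conc} useless. We hide this information by declaring a random half of the targets to be reached from the start.

\begin{lemma}\label{lem:cover}
For every $A\ge1$ there is $c=c(\alpha,A)>0$ with the following property. Let $U$ be a core, $\mathcal T$ a family of vertex sets, and $r\ge1$. Let $(x,\tau)$ be a random pair, where $x\in U$ and $\tau\subseteq\mathcal T$ consists of at most $r$ sets, each adjacent to $x$. Suppose that
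\[
\Ent(x)\ge\log(n/t),\qquad\E|\tau|\ge r/A,\qquad\Pr[T\in\tau]\le A/\ell\quad\text{for all }T\in\mathcal T.
\]
Then some piece in $U$ is adjacent to at least $c\ell\min\{r,\sqrt{r\log t}\}$ members of $\mathcal T$.
\end{lemma}
\begin{proof}
Let $\eta=\min\{1,\sqrt{(\log t)/r}\}$, and define $\kappa$ by $(4K+8)\kappa=\eta r/(2A(A+1))$. Write $\mathcal T(B)$ for the set of members of $\mathcal T$ adjacent to $B$. For $I\subseteq\mathcal T$ let
\[
f_I(v)=\min\bigl\{|B|+|I\setminus\mathcal T(B)|/\kappa:\ v\in B\subseteq U,\ B\text{ connected}\bigr\}.
\]
This function is Lipschitz. Let $g_I$ be a median of it.

Let $I_0$ be a uniformly random subset of $\mathcal T$, and let $(x_j,\tau_j)$, $j\in[\ell]$, be independent copies of $(x,\tau)$. Obtain $I_j$ from $I_{j-1}$ by adding each member of $\tau_j$ independently with probability $\eta$. Then $f_{I_j}(x_j)=f_{I_{j-1}}(x_j)$, and $x_j$ is independent of $I_{j-1}$.

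We next bound the mutual information of $x_j$ and $I_j$. Given the first $j-1$ pairs, $I_{j-1}$ has a product distribution in which each $T$ is absent with some probability $a_T\le1/2$. Given also $(x_j,\tau_j)$, the set $I_j$ has the same distribution, except that $a_T$ becomes $(1-\eta)a_T$ for $T\in\tau_j$. Bounding relative entropy by the $\chi^2$-divergence in each coordinate, the relative entropy of the second distribution with respect to the first is at most
\[
\sum_{T\in\tau_j}\frac{\eta^2a_T}{1-a_T}\le r\eta^2\le\log t.
\]
As $(x_j,\tau_j)$ is independent of the earlier pairs, this also bounds the mutual information. Thus $\Ent(x_j\mid I_j)\ge\log n-2\log t$, and Lemma \ref{lem:conc} gives $\E g_{I_j}-\E g_{I_{j-1}}\le4K+6$.

We have $g_{I_0}\le1+|I_0|/\kappa$. Moreover, using $1-e^{-z}\ge z/(1+z)$,
\[
\E|I_\ell\setminus I_0|=\frac12\sum_T\Bigl(1-(1-\eta\Pr[T\in\tau])^\ell\Bigr)\ge\frac{\eta\ell\,\E|\tau|}{2(A+1)}\ge(4K+8)\kappa\ell.
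\]
Therefore $\E\bigl[g_{I_\ell}-|I_\ell|/\kappa\bigr]\le-\ell$, and so some connected $B\subseteq U$ has $|\mathcal T(B)|\ge\kappa(|B|+\ell)$. By cutting up a walk around a spanning tree, we can cover $B$ by at most $2|B|/\ell+1$ connected sets of size at most $\ell$. One of them is adjacent to at least $\kappa\ell/2$ members of $\mathcal T$. Extend it to a piece in $U$.
\end{proof}

\subsection{Adjacencies between pieces}

In this subsection $t\le n^{0.9}$, so that $\ell\le s$. Put $p=\lfloor\eps n/(2\ell)\rfloor$. For a large integer $D$ and $d=\lfloor\eps D/14\rfloor$, a \emph{$D$-frame} consists of
\begin{itemize}
\item a family $\cP$ of $p$ disjoint pieces, and a set $X$ of at least $\eps n/14$ vertices outside them;
\item for each $x\in X$, a set $\sigma(x)$ of $d$ members of $\cP$ adjacent to $x$, such that each member of $\cP$ lies in at most $D\ell$ of these sets.
\end{itemize}
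A similar structure is used for edge expanders in \cite{LXZ}.

\begin{lemma}\label{lem:frame}
Let $|W_0|\le4\eps n$. Suppose that for every $W\supseteq W_0$ with $|W\setminus W_0|\le2\eps n$, some piece in $V\setminus W$ has at least $D\ell$ neighbours in $V\setminus W$. Then there is a $D$-frame disjoint from $W_0$. The hypothesis always holds for $D=\lfloor\delta t\rfloor$.
\end{lemma}
\begin{proof}
Choose $p$ pieces one at a time, and let each of them mark $D\ell$ of its neighbours outside $W$. Here $W$ consists of $W_0$, the earlier pieces, and the vertices which already have $\lceil D/2\rceil$ marks. There are at most $2p\ell\le\eps n$ vertices of the last kind, so the hypothesis applies at every step. At the end, at most $p\ell\lceil D/2\rceil$ marks lie on the pieces, so at least $pD\ell/3\ge\eps Dn/7$ lie elsewhere. Hence at least $\eps n/14$ vertices outside the pieces have $d$ or more marks, which gives the frame. The last assertion follows from \eqref{eq:core}, applied to any piece in a core of $W$.
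\end{proof}

By \eqref{eq:core}, a piece has $\Omega(\ell t)$ neighbours, but these might lie in only $O(t)$ other pieces. The next lemma avoids this loss of a factor $\ell$.

\begin{lemma}\label{lem:wide}
There is $c=c(\alpha)>0$ such that the following holds. For every $W_0$ with $|W_0|\le2\eps n$ there is a family $\cP$ of $p$ disjoint pieces outside $W_0$ with this property: if $|W|\le cn$ and $\cP'\subseteq\cP$ has size at most $cp$, then some piece disjoint from $W_0\cup W\cup\bigcup\cP$ is adjacent to at least $c\ell t$ members of $\cP\setminus\cP'$.
\end{lemma}
\begin{proof}
We choose a frame according to three cases.
\begin{enumerate}[(a)]
\item If $\ell\le2$, take a $\lfloor\delta t\rfloor$-frame outside $W_1:=W_0$.
\item If $\ell\ge3$ and the hypothesis of Lemma \ref{lem:frame} holds with $D=\lfloor t^2\rfloor$, take a $D$-frame outside $W_1:=W_0$.
\item Otherwise there is $W_1\supseteq W_0$ with $|W_1|\le4\eps n$ such that every piece in $V\setminus W_1$ has fewer than $t^2\ell$ neighbours there. Take a $\lfloor\delta t\rfloor$-frame outside $W_1$.
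\end{enumerate}
Given $W$ and $\cP'$, let $U$ be a core of $W_1\cup W\cup\bigcup\cP$. Let $X'$ be the set of $x\in X\cap U$ with $|\sigma(x)\setminus\cP'|\ge d/2$. Since $\sum_x|\sigma(x)\cap\cP'|\le cpD\ell$, we have $|X'|\ge|X|/2$ when $c$ is small. In case (a), any piece in $U$ which meets $X'$ will do.

In the other cases $t\le n^{1/3}$, so $D\ell/n=o(1/\ell)$. Hence the first and third hypotheses of Lemma \ref{lem:cover} hold whenever $x$ is uniform on at least half of $X'$ and $\tau\subseteq\sigma(x)$. In case (b), apply that lemma with $\tau=\sigma(x)\setminus\cP'$ and $r=d=\Omega(t^2)$ to obtain the required piece.

In case (c) there are few pieces in $V\setminus W_1$; the following count is as in \cite{FV}. Explore a piece from one of its vertices, always examining the first unexamined neighbour in $V\setminus W_1$ of the part found so far, and record whether it belongs to the piece. The record has $\ell-1$ positive and fewer than $t^2\ell$ negative entries. So there are at most $n(2et^2)^\ell\le t^{5\ell}$ pieces.

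Let $\mathcal Q$ contain each member of $\cP\setminus\cP'$ independently with probability $(\log t)/d$, and put $r=\lceil(\log t)/4\rceil$. By Chernoff's and Markov's inequalities, with probability at least $1/2$ at least half of the vertices $x\in X'$ satisfy $|\sigma(x)\cap\mathcal Q|\ge r$. In that event Lemma \ref{lem:cover}, with $\tau$ an $r$-subset of $\sigma(x)\cap\mathcal Q$, gives a piece in $U$ adjacent to at least $c_1\ell\log t$ members of $\mathcal Q$, where $c_1=c_1(\alpha)>0$. On the other hand, a fixed piece adjacent to at most $c_2\ell d$ members of $\cP\setminus\cP'$ has this property with probability at most $(ec_2/c_1)^{c_1\ell\log t}$. For a small constant $c_2$ this is at most $t^{-6\ell}$. By the union bound, some piece in $U$ is adjacent to more than $c_2\ell d$ members of $\cP\setminus\cP'$.
\end{proof}

\section{Minors in expanders}\label{sec:minors}

\subsection{Partial models}

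We build each branch set in several parts and join the parts at the end. A \emph{partial model} of $H$ is a family of disjoint connected subsets of $V\setminus R$, called \emph{fragments}, each of size at least $\ell$ and each labelled by a vertex of $H$. Its \emph{cost} is the total size of the fragments. It \emph{realises} an edge $uv$ if a fragment labelled $u$ is adjacent to a fragment labelled $v$. Below, $c_0=c_0(\alpha)>0$ is a sufficiently small constant.

We use the following theorem of Haxell \cite{Hax}. Suppose we are given finitely many families of sets of size at most $b$. If, for every $j\ge1$, no set of at most $(2b-1)(j-1)$ points meets all the members of $j$ of the families, then one can choose pairwise disjoint sets, one from each family.

\begin{lemma}\label{lem:link}
If a partial model of cost at most $c_0n$ uses every label and realises every edge of $H$, then $H$ is a minor of $G$.
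\end{lemma}
\begin{proof}
Order the fragments of each label, and consider all consecutive pairs. To each pair assign the family of connected sets of size at most $b=\lceil K\rceil+8\ell$ which avoid all fragments and are adjacent to both members of the pair. It suffices to verify Haxell's condition.

Take $j$ pairs and a set $W$ with $|W|\le2bj$. As $j\le c_0n/\ell$, we have $|W|\le\delta n$. Let $Z$ be a maximal $(R\setminus W,\delta t)$-thin set. By Lemma \ref{lem:thin} and (G2), $2\delta t|Z|\le\delta t|Z|+|W|$, so $|Z|<\ell j/2$. Thus fewer than $j/2$ fragments are contained in $Z$. Each fragment is in at most two pairs, so in one of our $j$ pairs both fragments have a vertex outside $Z$. By Lemma \ref{lem:thin}, and as $(\delta t)^{4\ell}\ge n$, each of these two vertices reaches at least $s$ vertices of $R\setminus W$ by paths of length at most $4\ell$ through $R\setminus W$. By (G3), the two sets reached are joined by a path of length at most $K$ avoiding $W$ and the fragments. This gives a member of the family of this pair which misses $W$.
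\end{proof}

In each of the remaining lemmas of this section, $E$ is a set of edges of $H$, the parameter $L$ is at most $c_0n$, and the partial model is required to avoid an arbitrary prescribed set $W_0$ of at most $\delta n$ vertices. The lemmas can therefore be applied one after another while the total cost stays below $\delta n$. Given weights $(w_v)_{v\in V(H)}$, we write
\[
\lambda_{uv}=\frac{w_uw_vt}{n},\qquad\theta_e=1+\log^+\frac1{\lambda_e}.
\]

The first lemma realises all edges but pays at least one vertex for each. It follows the scheme of \cite{AST,PRS}, as used in \cite{KN}, in which a branch set that stops expanding is discarded and built again.

\begin{lemma}\label{lem:all}
If $w_v\ge\ell$ for all $v$ and $L\ge\sum_vw_v+\sum_{e\in E}(1+\theta_e/\log t)$, then some partial model of cost $O(L)$ uses every label and realises all of $E$.
\end{lemma}
\begin{proof}
Let $q_u=\lceil w_u\rceil+\deg_E(u)$ and $b_u=\bigl\lceil C\bigl(q_u+\sum_{v:uv\in E}\theta_{uv}/\log t\bigr)\bigr\rceil$, where $C$ is a large constant. Then $\sum_ub_u=O(L)$. We maintain one fragment $B_u$ of size $b_u$ for each $u$ in some subset of $V(H)$, realising all edges of $E$ inside that subset. Let $W$ consist of $W_0\cup R$ and all fragments built so far, including discarded ones. We also maintain a $(V\setminus W,\delta t)$-thin set $Z$, initially empty, which contains at least half of each discarded fragment. Hence $|W|\le(\delta+\eps)n+O(L)+2s\le8\eps n$ throughout.

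Suppose some $u$ has no fragment. Extend $Z$ to a maximal thin set, let $U$ be the resulting core, and discard each fragment which has at least half of its vertices in $Z$. By \eqref{eq:core} and Hall's theorem, the $O(L)\le\delta ts$ vertices of the remaining fragments outside $Z$ can be matched into $U$. So the neighbours $v$ of $u$ that still have fragments get disjoint sets $S_v\subseteq N(B_v)\cap U$ with $|S_v|\ge w_v/2$. We have $n/(q_u|S_v|)\le2t/\lambda_{uv}$. Lemma \ref{lem:hit} with $q=q_u$ thus gives a connected subset of $U$ of size at most $b_u$ meeting all the sets $S_v$. Extend it inside $U$ to a fragment $B_u$ of size $b_u$. The set $W$ grows at each step, so eventually every vertex has a fragment.
\end{proof}

The second lemma shows that random branch sets are adjacent about as often as in a random graph. Its proof for large $t$ uses almost dominating sets, in the spirit of proofs of the Kostochka--Thomason bound (see \cite{AKS}).

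\begin{lemma}\label{lem:random}
If $w_v\ge\ell$ for all $v$ and $L\ge\sum_vw_v$, then there is a random partial model of cost $O(L)$ which fails to realise any given edge $e$ with probability at most $e^{-\lambda_e}+O(1/t)$.
\end{lemma}
\begin{proof}
Suppose first that $t\le n^{0.9}$, and apply Lemma \ref{lem:wide} to $W_0\cup R$. For each $u$ in turn, greedily choose $O(w_u/\ell)$ new pieces, labelled $u$, which together are adjacent to at least $\min\{w_ut,cp\}$ members of $\cP$. Then give each label $v$ to $\lceil w_v/\ell\rceil$ members of $\cP$, using a uniformly random injection. An edge $uv$ with $w_u\le w_v$ is missed with probability at most $\exp(-\min\{w_ut/p,c\}\,w_v/\ell)$. If $w_ut\le cp$, this is at most $e^{-\lambda_{uv}}$. Otherwise $w_v/\ell\ge cp/(t\ell)\ge n^{0.05}$, and it is at most $1/t$.

Now let $t>n^{0.9}$, so that $\ell=1$, and put $Y'=Y\setminus W_0$. A set $Y''\subseteq Y'$ of size at least $s$ contains at least $|Y''|/(2s)$ disjoint $s$-sets. By (G1), each of them has at least $\alpha n/10$ unused neighbours outside $W_0\cup R\cup Y$. So one such unused vertex has at least $t|Y''|/(20n)$ neighbours in $Y''$. Hence for each $u$ we can greedily choose at most $\lceil20w_u\rceil$ vertices, labelled $u$, which dominate all but $\max\{s,e^{-w_ut/n}|Y'|\}$ vertices of $Y'$. Then give each label $v$ to $\lceil w_v\rceil$ vertices of $Y'$, using a uniformly random injection. The edge $uv$ is missed with probability at most $e^{-\lambda_{uv}}+s/|Y'|$.
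\end{proof}

\subsection{Realising several edges with each vertex}

The next lemma is the main step. It lowers the price of an edge from $1+\theta_e/\log t$ to about $\theta_e/\log t$.

For $t>n^{0.9}$ we use the following notation. Let $Y'=Y\setminus W_0$ and $\gamma=\delta/s$. Call $y\in Y'$ \emph{good} for a set $X\subseteq V\setminus Y$ if $y$ has at least $\gamma|X|$ neighbours in $X$. If $|W_0|\le2\delta n$, then
\begin{equation}\label{eq:good}
\text{at least $5\delta n$ vertices are good for $X$, whenever }|X|\ge s.
\end{equation}
Indeed, a random $s$-subset of $X$ has at least $6\delta n$ neighbours in $Y'$, while a vertex which is not good is among them with probability at most $\delta$.

\begin{lemma}\label{lem:round}
Let $\theta\ge1$. Suppose that $w_v\ge\ell$ for all $v$, that $\lambda_e\ge e^{-\theta}$ for all $e\in E$, and that
\[
L\ge\sum_vw_v+\frac{\theta|E|}{\log t}+\frac n{\log^2t}.
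\]
Then some partial model of cost $O(L)$ realises at least $3|E|/4$ edges of $E$.
\end{lemma}
\begin{proof}
It suffices to realise $\Omega(|E|)$ edges while avoiding a set $W_0$ of size at most $2\delta n$, since this can be repeated a bounded number of times. Let $A=A(\alpha)$ be a large constant and $r=\lfloor|E|/(AL)\rfloor$. If $r=0$, use Lemma \ref{lem:all}, whose proof also works for such $W_0$. Otherwise
\begin{equation}\label{eq:r}
AL\le|E|/r\le2AL\qquad\text{and}\qquad r\theta\le(\log t)/A.
\end{equation}

Replace $w_v$ by $Aw_v+\deg_E(v)/r$, so that the total weight is at most $3|E|/r$. If $t>n^{0.9}$, also split each vertex of weight above $2n^{0.1}$ into copies of equal weight in $[n^{0.1},2n^{0.1}]$, preserving the total weight and sharing the edges as evenly as possible. Fragments of a copy will carry the original label. Edges at a copy have $\lambda_e\ge1$. In all cases we now have $\lambda_e\ge e^{-\theta}$, $w_v\ge A\ell$ and $\deg_E(v)\le2rw_v$.

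Orient each edge towards an end of larger weight. Call $u$ \emph{active} if its out-degree is at least $rw_u/6$. At least half of the edges leave active vertices. For active $u$, let $b_u=\lfloor\deg^+(u)/r\rfloor$ and keep $rb_u$ of its out-edges. Ignore all other edges. With $b=\sum_ub_u$ we have $|E|/4\le rb\le|E|$, so $b=\Theta(L)$. Every kept edge from $u$ to $v$ satisfies
\begin{equation}\label{eq:bundle}
b_u\ge w_u/12\ge2\ell\qquad\text{and}\qquad b_uw_v\ge e^{-\theta}n/(12t).
\end{equation}
Give each vertex $v$ a set of $a_v=\lceil w_v/\ell\rceil$ \emph{slots}. We shall fill the slots with random pieces, labelled by their owners, and write $T_v$ for the union of the pieces in the slots of $v$. We then look for further pieces, labelled by active vertices $u$, which are adjacent to $\Omega(r\ell)$ of the sets $T_v$ with $v$ an out-neighbour of $u$.

\medskip\noindent\textbf{Case 1: $t\le n^{0.9}$.}
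Take a $\lfloor\delta t\rfloor$-frame $(\cP,X,\sigma)$ outside $W_0\cup R$, so that $d=\Theta(t)$. Let $\pi$ be a uniformly random injection from the slots to $\cP$. Split the out-edges of each active $u$ into $r$ \emph{bundles} of size $b_u$. By \eqref{eq:bundle} there is $\Lambda=O(e^\theta)$, with implicit constant independent of $A$, such that $p/(db_ua_v)\le\Lambda-1$ for every kept edge $uv$. By \eqref{eq:r} we may assume that $e^\theta$ and $\Lambda^r$ are at most $t^{0.01}$. The head $v$ of a kept edge then has $a_v\ge\sqrt{e^{-\theta}n/t}\,/\ell\ge n^{0.04}$.

Generate a random \emph{configuration} as follows. Choose an active $u$ with probability $b_u/b$, and a uniform $x\in X$. For each $i\in[r]$, choose a uniform edge $e_i$ in the $i$-th bundle of $u$ and a uniform slot $z_i$ of its head. Finally, choose $e$ uniformly among $e_1,\dots,e_r$. We write $\E$ for the average over configurations and $\E_\pi$ for the average over $\pi$. Let $\phi$ be the indicator of the event that $\pi(z_i)\in\sigma(x)$ for all $i$, divided by $\binom dr/\binom pr$. Then $\E_\pi\phi=1$. Since $r^2=o(d)$, two configurations with vertices $x,x'$ and exactly $j$ common slots satisfy
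\begin{equation}\label{eq:pair}
\E_\pi[\phi\phi']\le8\Bigl(\frac{p\,|\sigma(x)\cap\sigma(x')|}{d^2}\Bigr)^j.
\end{equation}
Write $\phi_x=\E[\phi\mid x]$, and define $\phi_u$, $\phi_e$ and $\phi_{u,x}$ in the same way.

\begin{claim}
$\E_\pi\E\phi_{u,x}^2\le8\Lambda^r$, \ $\E_\pi\E\phi_x^2\le9$, \ and \ $\E_\pi\E\phi_e^2\le9$.
\end{claim}
\begin{proof}
In each case we average \eqref{eq:pair} over two configurations which agree in the variables named by the subscript and are conditionally independent.

If they share $u$ and $x$, each common slot contributes a factor $p/d$. The slots coincide independently in each bundle, with probability at most $(\Lambda-1)d/p$. This gives the first bound.

Suppose they share $x$. Fix the second configuration, and let $J_i$ indicate that $z_i$ is one of its slots. Given $u$, the $J_i$ are independent, and $\E[(p/d)^{J_i}\mid u]\le\Lambda^{n_i}$, where $n_i$ counts the slots of the second configuration owned by heads of the $i$-th bundle. As $\sum_in_i\le r$ and $(p/d)^j\le1+\sum_iJ_i(p/d)^j$, we obtain
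\[
\E(p/d)^j\le1+\Lambda^r\,\frac pd\,\E j.
\]
A given slot of $v$ is among $z_1,\dots,z_r$ with probability at most $\deg_E(v)/(ba_v)\le2r\ell/b$. Thus $\frac pd\E j\le2r^2p\ell/(db)=O(t^{-1}\log^4t)$, and the second bound follows.

Suppose they share $e$, whose head is $v$. Put $\rho=|\sigma(x)\cap\sigma(x')|/d\in[0,1]$. The definition of a frame gives $\E\rho=O(d/p)$. Given $x$ and $x'$, the average of $(\rho p/d)^j$ is at most
\[
\Bigl(1+\frac{\rho p}{da_v}\Bigr)\bigl(1+\rho(\Lambda-1)\bigr)^{r-1}\le1+\rho\Lambda^r\Bigl(1+\frac{2p}{da_v}\Bigr),
\]
where we used convexity in $\rho$. The expectation of the right-hand side is $1+O(\Lambda^r(d/p+1/a_v))$. This is at most $9/8$, because $d/p\le n^{-0.09}$ and $a_v\ge n^{0.04}$.
\end{proof}

By the claim we can fix $\pi$ so that $\mu:=\E\phi$ satisfies
\[
\mu\ge\tfrac12+\tfrac1{100}\bigl(\Lambda^{-r}\E\phi_{u,x}^2+\E\phi_x^2+\E\phi_e^2\bigr).
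\]
Let $Q$ be the distribution on configurations with density $\phi/\mu$. Its marginals on $x$, on $e$ and on $(u,x)$ have densities with second moments at most $200$, $200$ and $200\Lambda^r$.

We now add pieces greedily. Suppose the pieces added so far cover a set $W$ of size $O(L)$, and the set $E^*$ of kept edges they realise has size at most $rb/20000$. Let $U$ be a core of $W_0\cup R\cup\bigcup\cP\cup W$. Then $|X\setminus U|\le|W|+s\le|X|/20000$. Each of the five events
\[
x\notin U,\qquad e\in E^*,\qquad\phi_e>2000\mu,\qquad\phi_{u,x}>2000\Lambda^r\mu,\qquad\phi_u<\mu/10
\]
has $Q$-probability at most $1/10$. For the first two this follows from the Cauchy--Schwarz inequality, as $e$ was uniform on the $rb$ kept edges. For the next two it is Markov's inequality, and for the last it is immediate. So there is a value of $u$ given which, with probability at least $1/2$, none of them occurs.

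Condition $Q$ on this $u$ and on the failure of the first and fourth events. This conditioning has probability at least $b_u/(20b)$. Let $\tau$ consist of the sets $T_v$, where $v$ runs over the heads of those $e_i$ with $e_i\notin E^*$ and $\phi_{e_i}\le2000\mu$. In the conditioned distribution:
\begin{itemize}
\item each value of $x$ has probability at most $40000\Lambda^r/|X|\le t/n$;
\item the expectation of $|\tau|$ is at least $r/2$;
\item each $T_v$ lies in $\tau$ with probability at most $40000/b_u\le40000/\ell$.
\end{itemize}
Lemma \ref{lem:cover} gives a piece in $U$ which, when labelled $u$, realises $\Omega(r\ell)$ kept edges outside $E^*$. After $O(b/\ell)$ such steps we have $|E^*|>rb/20000$, as required.

\medskip\noindent\textbf{Case 2: $t>n^{0.9}$.}
Here pieces are single vertices, and all degrees in $E$ are at most $n^{0.11}$. Inject the slots into $Y'$ uniformly at random. Colour the active vertices with at most $n^{0.23}$ colours so that vertices of the same colour have disjoint out-neighbourhoods. Give the colours disjoint \emph{territories} in $V\setminus(W_0\cup R\cup Y)$, of size $\lceil\sqrt n\rceil+\sum b_u$, where the sum is over the vertices of that colour.

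We treat each colour separately and process its vertices in order. When $u$ is processed, we reveal the slots of its out-neighbours, and $u$ takes at most $b_u$ vertices of the territory. The unused part $X_0$ of the territory has size at least $\sqrt n$, and it is determined before these slots are revealed. We claim that, with conditional probability at least $1/2$, the following holds:
\begin{quote}
$(*)$ For every set $S$ of at least $rb_u/2$ out-neighbours of $u$, at least $n^{0.49}$ vertices of $X_0$ are adjacent to at least $r/2$ of the sets $T_v$, $v\in S$.
\end{quote}

Fix $S$, and take $r$ disjoint groups in $S$ of size at least $b_u/3$. By \eqref{eq:bundle}, the number $a$ of slots in a group satisfies $a\ge Ab_u/3$ and $a\ge e^{-\theta}n/(36t)$. We go through the groups, starting with $X=X_0$. Within a group, reveal the slots one by one, and let $X'$ be the part of $X$ not yet dominated by the slots of this group. A slot \emph{succeeds} if $|X'|\le|X|/2$ already, or if it lands on a vertex good for $X'$. If at least $\delta a$ slots of the group succeed, they dominate a proportion at least
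\[
\min\{1/2,\ \delta a\gamma/2\}\ge\delta^2e^{-\theta}/72
\]
of $X$, and we replace $X$ by the dominated part. Otherwise the group \emph{fails} and $X$ is unchanged. By \eqref{eq:r}, we always have $|X|\ge n^{0.49}\ge2s$.

By \eqref{eq:good}, each slot succeeds with conditional probability at least $3\delta$. So each group fails with conditional probability at most $e^{-\delta a/2}\le e^{-\delta Ab_u/6}$. Hence half of the groups fail with probability at most $2^re^{-\delta Arb_u/12}\le2^{-rb_u-1}$. A union bound over $S$ proves the claim.

If $(*)$ holds, apply it repeatedly to the out-neighbours whose edges are still unrealised. Since $b_u<n^{0.49}$, this realises half of the out-edges of $u$ using at most $b_u$ vertices of $X_0$. If $(*)$ fails, $u$ takes nothing. The expected number of realised edges is at least $rb/4$, which completes the proof.
\end{proof}

\subsection{General minors}

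Let $\psi(\lambda)=-\log(1-e^{-\lambda})$. This function is decreasing, and
\begin{equation}\label{eq:psi}
\psi(\lambda)=\Theta(e^{-\lambda})\ \text{ for }\lambda\ge1,\qquad\psi(\lambda)=\Theta\bigl(1+\log(1/\lambda)\bigr)\ \text{ for }\lambda\le1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:general}(i)]
Let $\xi=\sqrt{2/C}$ and $k=v(H)$. Take $(x_v)$ satisfying \eqref{eq:param} with $z=\xi^2n$, and put $w_v=x_v\sqrt{n/t}+\ell$. Then
\[
\sum_vw_v\le2\xi n,\qquad\sum_{e\in E(H)}\psi(\lambda_e)\le\xi n\log t,\qquad k\ell\log\log t\le\xi n.
\]

First apply Lemma \ref{lem:random}. At most $\sum_e\lambda_e\le4\xi^2nt$ edges have $\lambda_e\ge1$. By \eqref{eq:psi}, the expected number of these which are missed is $O(\xi n\log t)$. Edges with $\lambda_e<1$ have $\theta_e=O(\psi(\lambda_e))$. So, at cost $O(\xi n)$, we can ensure that the set $E_1$ of unrealised edges satisfies
\begin{equation}\label{eq:left}
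\sum_{e\in E_1}\theta_e=O(\xi n\log t).
\end{equation}

Next, for $j=1,\dots,J:=\lceil\log_2\log t\rceil$ in turn, let $F_j$ be the set of currently unrealised edges with $\theta_e\le2^j$. Apply Lemma \ref{lem:round} to $F_j$ with the weights $2^{-j}w_v+\ell$ and $\theta=3\cdot2^j$. This is allowed because $4^{-j}e^{-2^j}\ge e^{-3\cdot2^j}$. Let $m_i$ be the number of $e\in E_1$ for which $i$ is the least positive integer with $\theta_e\le2^i$. Then $|F_j|\le\sum_{i\le j}4^{i-j}m_i$, and so
\[
\sum_j2^j|F_j|\le\sum_i2^{i+1}m_i\le4\sum_{e\in E_1}\theta_e=O(\xi n\log t).
\]
The total cost of these $J$ applications is therefore
\[
O\Bigl(\sum_{j\le J}\Bigl(2^{-j}\xi n+k\ell+\frac{2^j|F_j|}{\log t}+\frac n{\log^2t}\Bigr)\Bigr)=O(\xi n).
\]

Every edge which is still unrealised lies in $F_J$ or has $\theta_e>\log t$, so there are $O(\xi n)$ of them. By \eqref{eq:left}, Lemma \ref{lem:all} realises them at cost $O(\xi n)$ and uses every label. For large $C$ the total cost is at most $c_0n$, and Lemma \ref{lem:link} finishes the proof.
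\end{proof}

\subsection{Minor-universality}

To cover the whole range of Theorem \ref{thm:universal}, we need one more lemma, for very small branch sets. Recall that $\gamma=\delta/s$.

\begin{lemma}\label{lem:small}
Let $t>n^{0.9}$, $k=v(H)$ and $L=kw$, where $w\le\log\log n$ is an integer which is sufficiently large in terms of $\alpha$. If $|E|\ge k$ and $|E|\log(1/\gamma)\le e^{-w}k\log n$, then some partial model of cost $O(L)$ realises all but $e^{-\delta w^2/4}|E|$ edges of $E$.
\end{lemma}
\begin{proof}
After splitting vertices, we have at most $2k$ vertices and maximum degree at most $D=\lceil2|E|/k\rceil$. Note that $D\log(1/\gamma)\le3e^{-w}\log n$. Orient the edges arbitrarily. Colour the vertices with $\chi=2D^2$ colours, each used at most $4k/\chi+1$ times, so that vertices of the same colour have disjoint out-neighbourhoods. (Colour greedily with $D^2$ colours and split the large classes.) Put $\beta=e^{-w/2}$ and $\vartheta=\gamma^D/(4\chi)$. Then $(\vartheta/2)^{1/\beta}\ge n^{-0.1}$.

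Call $X\subseteq V\setminus(W_0\cup R\cup Y)$ \emph{stable} if $|X|\ge\sqrt n$ and there is $\Gamma\subseteq Y'$ with $|\Gamma|\ge4\delta n$ such that, for every $X'\subseteq X$ with $|X'|\ge\vartheta|X|$, all but $\beta n$ vertices of $\Gamma$ are good for $X'$.

We first show that every $X\subseteq V\setminus(W_0\cup R\cup Y)$ of size at least $n^{0.9}$ contains a stable set. Start with $\Gamma=Y'$, and maintain that each vertex of $X$ has at most $2\gamma|Y'\setminus\Gamma|$ neighbours in $Y'\setminus\Gamma$. Suppose that for some $X'$ as above, the set $Y''\subseteq\Gamma$ of vertices not good for $X'$ has size more than $\beta n$. At least half of the vertices of $X'$ have at most $2\gamma|Y''|$ neighbours in $Y''$. Replace $X$ by these vertices and $\Gamma$ by $\Gamma\setminus Y''$. This stops after at most $1/\beta$ steps, with $|X|\ge n^{0.8}$. An $s$-subset of the final $X$ has at most $2\delta n$ neighbours in $Y'\setminus\Gamma$, so $|\Gamma|\ge4\delta n$ by (G1).

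Take a maximal family of disjoint stable sets $X_i$, with associated sets $\Gamma_i$. Their total size $n'$ is at least $\alpha n/10$. Let $Y^*$ be the set of $y$ with $\sum_{i:y\in\Gamma_i}|X_i|\ge\delta n'$. Double counting gives $|Y^*|\ge3\delta n$. Give each vertex $w$ slots, inject all slots into $Y^*$ uniformly at random, and label their images by their owners. Split each $X_i$ into $\chi$ almost equal parts, one for each colour.

We again treat each colour separately and process its vertices $u$ in order. Call $i$ \emph{free} if at least half of this colour's part of $X_i$ is unused. Each vertex will use at most $w$ vertices, so the sets $X_i$ which are not free have total size at most $4\chi w(4k/\chi+1)\le\delta n'/2$. By the definition of $Y^*$, we can greedily choose at most $w$ free indices whose sets $\Gamma_i$ cover all but $e^{-\delta w/2}n$ vertices of $Y^*$. For each of them, take the unused vertices in this colour's part of $X_i$ as a \emph{candidate set}.

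Now go through the out-neighbours $v$ of $u$, revealing their slots. If a slot of $v$ lands on a vertex $y$ which is good for some current candidate set, replace that one set by its intersection with $N(y)$, and move to the next $v$. At the end, choose one vertex from each candidate set and label it $u$. This realises each edge $uv$ for which a replacement was made.

The candidate set in $X_i$ always has size at least $\vartheta|X_i|$. So at any time, at most $(e^{-\delta w/2}+w\beta)n$ vertices of $Y^*$ are good for no candidate set. Each slot lands on a uniform vertex among at least $\delta n$ remaining ones. Hence an edge is missed with probability at most $\bigl((e^{-\delta w/2}+w\beta)/\delta\bigr)^w\le e^{-\delta w^2/4}$, and the lemma follows by averaging.
\end{proof}

Let $z_0=z_0(k,m,t)$ be the solution of
\begin{equation}\label{eq:z0}
m\,\psi(z_0t/k^2)=z_0\log t.
\end{equation}
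For $\lambda=z_0t/k^2$ this reads $\lambda=y\psi(\lambda)$, with $y$ as in the introduction. By \eqref{eq:psi}, $\lambda=\Theta(\log 2y)$ if $y\ge1$, and $\lambda=\Theta(y\log(2/y))$ if $y<1$. Therefore
\begin{equation}\label{eq:M}
M(k,m,t)=\Theta\bigl(k\sqrt{\log(2m/k)}+z_0\bigr).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:universal}(i)]
Let $H$ have $k$ vertices and $m$ edges. Equal weights show that $n_t(H)\le z_0$. Let $C_1$ be the constant of Theorem \ref{thm:general}. By that theorem we may assume $k>n\log t/(C_1\log n\log\log t)$.

If $t\le n^{0.9}$, then $z_0t/k^2\le n^{-0.09}$, so \eqref{eq:z0} gives $m\ell=O(z_0)$. Lemma \ref{lem:all}, with all weights equal to $\ell$, realises every edge at cost $O(m\ell)$. We finish by Lemma \ref{lem:link}.

Let $t>n^{0.9}$. Choose a small constant $\xi\le1/(2C_1)$, and then choose $C$ large in terms of $\xi$. Put $w=\lfloor\xi n/k\rfloor\le\log\log n$ and $\lambda=w^2t/n$. By \eqref{eq:M}, we may assume that $w$ is as large a constant as we wish, that $me^{-\delta w^2/4}\le k$, and that $z_0\le\xi^2n/4$. The last bound gives $\lambda\ge z_0t/k^2$, and hence $m\psi(\lambda)\le\xi n\log t$.

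Let $\theta=1+\log^+(1/\lambda)$. As in the derivation of \eqref{eq:left}, Lemma \ref{lem:random} with all weights equal to $w$ leaves a set $E_1$ of unrealised edges with $\theta|E_1|=O(\xi n\log t)$. For $j=1,\dots,w$, apply Lemma \ref{lem:round} to the unrealised edges, with weights $2^{-j}w+1$ and with $\theta+2j$ in place of $\theta$. The total cost is
\[
O\Bigl(\sum_{j\le w}\Bigl(2^{-j}\xi n+k+\frac{(\theta+2j)4^{-j}|E_1|}{\log t}+\frac n{\log^2t}\Bigr)\Bigr)=O(\xi n),
\]
and the remaining set $E_2$ has size at most $4^{-w}|E_1|$. We have $\log(1/\gamma)\le\theta+\log(w^2/\delta)\le w\theta$ and $\xi n\le2wk$. Thus
\[
|E_2|\log(1/\gamma)=O(4^{-w}w^2k\log n)\le e^{-w}k\log n.
\]
If $|E_2|>k$, then Lemma \ref{lem:small} reduces the number of unrealised edges to at most $k$. Lemma \ref{lem:all} with unit weights realises these at cost $O(k)$, and Lemma \ref{lem:link} completes the proof.
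\end{proof}

\section{Upper bounds on minor-universality}\label{sec:upper}

In this section $\eta=(1-\alpha)/4$, and $A=A(\alpha)$ is a large constant.

\begin{proof}[Proof of Theorem \ref{thm:general}(ii)]
Let $G$ be the binomial random graph on $2n$ vertices with edge probability $p=1-e^{-At/n}$. With probability at least $1-4^{2n}e^{-A\eta^2n}$, any two disjoint sets of sizes at least $\eta n/t$ and $\eta n$ are adjacent. Assume this, and let $Z$ be maximal subject to $|Z|\le2\eta n/t$ and $|N(Z)|\le t|Z|$. Then $|Z|<\eta n/t$. In $G-Z$, sets of size at most $\eta n/t$ expand by a factor $t$, by maximality. A set $S$ with $\eta n/t<|S|\le2\alpha n/t$ has at least $2n-\eta n-|S|-|Z|\ge2\alpha n$ neighbours there. So $G-Z$ is an $(\alpha,t)$-expander. By Markov's inequality, with probability at least $1/2$ it is such an expander and also has average degree at most $16At$.

If $H$ is a minor of $G$, choose a rooted spanning tree in each branch set $W_v$. This forest is described by its labelled roots and by a choice, for every other vertex, of a parent or of being unused. So the expected number of such forests in $G$ is at most $(2n)^{v(H)}(1+2np)^{2n}\le t^{6n}$. Given that a forest is present, its trees have all the required adjacencies with probability
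\[
\prod_{uv\in E(H)}\bigl(1-e^{-x_ux_v}\bigr),\qquad\text{where }x_v=|W_v|\sqrt{At/n}.
\]
Here $\sum_vx_v\le\sqrt{4Ant}$. If $C>4A$, then $4An<n_t(H)$, so the product is less than $t^{-4An}$. Hence $H$ is a minor of $G$ with probability less than $1/2$.
\end{proof}

For the last proof we use \cite[Theorem 1.5]{KN}: if a graph has $n'$ vertices, with $n'$ large, and average degree $d>1$, then some graph with at most $6n'\log(d+2)/\log n'$ vertices and edges is not a minor of it. The blow-up construction in the second case is due to Norin, Reed, Thomason and Wood \cite{NRTW}. We include the short argument because we need a host of very large minimum degree.

\begin{proof}[Proof of Theorem \ref{thm:universal}(ii)]
By \eqref{eq:M}, either $n\le cz_0$ or $n\le ck\sqrt{\log(2m/k)}$, where $c$ is as small a constant as we wish.

\medskip\noindent\textbf{Case 1: $n\le cz_0$.}
Suppose first that $k\ge24n\log t/\log n$. The preceding proof gives an $(\alpha,t)$-expander with between $n$ and $2n$ vertices and average degree at most $16At$. By the quoted theorem, some graph with at most $k$ vertices and edges is not a minor of it. Add vertices and edges to this graph until it has $k$ vertices and $m$ edges.

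Otherwise, take any $H$ with $k$ vertices, $m$ edges and maximum degree at most $3m/k$. Suppose that $z$ and $(x_v)$ satisfy \eqref{eq:param}. At most $k/16$ vertices have $x_v>16\sqrt{zt}/k$, and they meet at most $m/4$ edges. So $\frac34m\,\psi(256zt/k^2)\le z\log t$, which implies $256z\ge z_0$. Thus $n_t(H)\ge z_0/256$, and Theorem \ref{thm:general}(ii) applies with $50n$ in place of $n$.

\medskip\noindent\textbf{Case 2: $n\le ck\sqrt{\log(2m/k)}$.}
If $k>2n$, any expander with between $n$ and $2n$ vertices will do. Otherwise let $b=\lceil4n/k\rceil\le6n/k$, $q=\lceil e^{Ab^2}\rceil$ and $f=q^3$. For small $c$ we have $f^3\le2m/k\le k$.

There is a graph $F$ on $f$ vertices with minimum degree at least $(1-2\eta)f$ in which any $q$ disjoint sets of size at most $b$ include two non-adjacent ones. Indeed, a random graph with edge probability $1-\eta$ has the first property with probability close to $1$, and violates the second with probability at most $(f+1)^{bq}\exp\bigl(-\binom q2\eta^{b^2}\bigr)<1/2$. Obtain $G$ from $F$ by replacing each vertex by an independent set of size $\lceil n/f\rceil$ and each edge by a complete bipartite graph. Then $n\le v(G)\le2n$. As $G$ has minimum degree at least $(1-2\eta)v(G)$, it is an $(\alpha,t)$-expander.

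Consider $k$ disjoint non-empty subsets of $V(G)$, and let $S_1,\dots,S_k\subseteq V(F)$ be their projections. Since $\sum_i|S_i|\le2n$, there are at most $(2f)^{2n}$ possible sequences $(S_i)$. Fix one. At least $k/2$ of the sets have size at most $b$. Each vertex of $F$ lies in at most $2n/f$ of the sets, so two random small ones intersect with probability at most $2b^2/f$. Hence $q$ random small ones are pairwise disjoint with probability at least $1/2$, and then two of them are non-adjacent. It follows that, for a proportion at least $1/(5q^2)\ge1/f$ of all pairs $\{i,j\}$, the sets $S_i$ and $S_j$ are disjoint and non-adjacent. No edge of $G$ joins the corresponding subsets of $V(G)$.

A uniformly random graph $H$ on $[k]$ with $m$ edges avoids all these pairs with probability at most $e^{-m/f}$. Finally,
\[
m/f\ge kf^2/2\ge2nf^2/b>2n\log(2f).
\]
By the union bound over the sequences $(S_i)$, some such $H$ is not a minor of $G$.
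\end{proof}

\end{document}
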